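\documentclass[11pt]{article}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}

\newcommand{\parag}[1]{\vspace{2mm}

\noindent{\bf #1} }
\newcommand{\RR}{\mathbb R}
\newcommand{\pts}{\mathcal P}
\newcommand{\ba}{\mathbf a}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\rep}{rep}
\DeclareMathOperator{\rk}{rk}

\begin{document}

\title{Nearby Points and Distinct Distances with Local Properties}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Consider $n$ points in the plane, every $k$ of which determine at least $\binom k2-\beta k+C$ distinct distances, where $C$ is a suitable constant depending on $\beta$. We prove new lower bounds for the total number of distances.\\
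(i) For $\beta=d/(d+1)$ with $d\ge3$, we raise the exponent $1+\frac1d$ of Pohoata and Sheffer to $\frac54+\frac1{4d-4}$.\\
(ii) For $\beta=1$, we raise the exponent $\frac87-\eps$ of Fox, Pach, and Suk to $\frac54$.\\
(iii) For every $\beta<\frac32$, we obtain an exponent larger than $1$.

When $k$ is large, all of these bounds are false for general edge colorings of complete graphs. The proofs exploit the linear order of the distances.
\end{abstract}

\section{Introduction}

This paper studies how a restriction on the small subsets of a planar point set forces the whole set to have many distances. For a finite set $\pts\subset\RR^2$, let $D(\pts)$ be the number of distinct positive distances between its points. Guth and Katz \cite{GK} proved that $D(\pts)=\Omega(n/\log n)$ when $|\pts|=n$, and the square grid shows that the exponent of $n$ cannot be increased. Erd\H os \cite{Erdos} asked what happens when no small subset is allowed to have many equal distances.

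We write $\phi(n,k,\ell)$ for the minimum of $D(\pts)$ over the sets of $n$ points in which every $k$ points determine at least $\ell$ distances. We allow $\ell$ to be real, and always assume that $k$ is large enough to have $\ell\le\binom k2$. In our theorems, the implicit constants may depend on every parameter except $n$.

\parag{Earlier bounds.}
Pohoata and Sheffer used higher distance energies to prove the following result.

\begin{theorem}[Pohoata and Sheffer \cite{PS}]\label{th:PS}
If $c,d\ge2$ are integers and $k=c(d+1)$, then
\[ \phi\left(n,k,\binom k2-\frac{d}{d+1}\,k+d+1\right)=\Omega\left(n^{1+\frac1d}\right). \]
\end{theorem}

The same bound holds when distances are replaced with an arbitrary coloring of the edges of $K_n$ \cite{PS2}. Later work in that setting includes that of Fish, Pohoata, and Sheffer \cite{FiPS}, Conlon and Tyomkyn \cite{CT}, Janzer \cite{Janzer}, and Balogh, English, Heath, and Krueger \cite{BEHK}. All such results face a common barrier. Erd\H os and Gy\'arf\'as \cite{EG} showed that, for integer $\ell$, one can color $K_n$ with
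\begin{equation}\label{eq:EG}
O\left(n^{(k-2)/\left(\binom k2-\ell+1\right)}\right)
\end{equation}
colors so that every $K_k$ receives at least $\ell$ of them. When $\ell=\binom k2-\beta k+O(1)$ and $k$ grows, this exponent tends to $1/\beta$. For colorings, the exponent of Theorem \ref{th:PS} is therefore asymptotically optimal.

One planar bound is known to pass this barrier by a power of $n$. Using semi-algebraic graphs, Fox, Pach, and Suk \cite{FPS} proved that
\begin{equation}\label{eq:FPS}
\phi\left(n,k,\binom k2-k+6\right)=\Omega\left(n^{8/7-\eps}\right)
\end{equation}
for every $\eps>0$. See Pham and Shen \cite{PhSh} for a recent account of the problem and for progress on $\phi(n,3,3)$.

\parag{Improved exponents.}
Our main result increases the exponent of Theorem \ref{th:PS} for every $d\ge3$, and also allows $d$ to be rational.

\begin{theorem}\label{th:Main}
Let $p,q$ be positive integers such that $d=q/p>2$. Then
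\[ \phi\left(n,k,\binom k2-\frac{d}{d+1}\,k+4q\right)=\Omega\left(n^{\frac54+\frac1{4d-4}}\right). \]
\end{theorem}

The gain over $1+\frac1d$ is $\frac{(d-2)^2}{4d(d-1)}$. The larger additive constant has little effect. Indeed, fix an integer $d\ge3$ and $\eps>0$, and apply Theorem \ref{th:Main} with a rational number slightly larger than $d$. For all sufficiently large $c$, this gives $\Omega(n^{\frac54+\frac1{4d-4}-\eps})$ distances under the exact hypothesis of Theorem \ref{th:PS}.

The limiting case $d=\infty$ improves \eqref{eq:FPS} without changing its hypothesis.

\begin{theorem}\label{th:FiveFourths}
For every $k\ge6$,
\[ \phi\left(n,k,\binom k2-k+6\right)=\Omega\left(n^{5/4}\right). \]
\end{theorem}

This hypothesis follows from that of Theorem \ref{th:PS} whenever $c+d\ge5$. Thus, for $d\ge5$, Theorem \ref{th:PS} is improved for every $c$.

\parag{More repetitions than points.}
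When $\beta>1$ and $k$ is large, the colorings in \eqref{eq:EG} use far fewer than $n$ colors. We know of no earlier planar bound of the form $n^{1+\eps}$ in this range. We obtain one for every $\beta<3/2$.

\begin{theorem}\label{th:Beyond}
(a) For every rational $\beta\in[\frac98,\frac32)$ there is a constant $C_\beta$ such that
\[ \phi\left(n,k,\binom k2-\beta k+C_\beta\right)=\Omega\left(n^{1+\frac{3-2\beta}{30\beta-18}}\right). \]
(b) For every integer $j\ge1$ there is a constant $C_j$ such that
\[ \phi\left(n,k,\binom k2-\frac{5j+4}{5j+3}\,k+C_j\right)=\Omega\left(n^{\frac{6j+4}{5j+4}}\right). \]
\end{theorem}

The following table compares some exponents for $\ell=\binom k2-\beta k+O(1)$ and large $k$, ignoring factors of $n^{\eps}$.
\[
\renewcommand{\arraystretch}{1.2}
\begin{array}{c|cccccc}
\beta & 3/4 & 4/5 & 7/8 & 1 & 9/8 & 4/3\\ \hline
\text{previous} & 4/3 & 5/4 & 8/7 & 8/7 & 1 & 1\\
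\text{new} & 11/8 & 4/3 & 31/24 & 5/4 & 10/9 & 67/66
\end{array}
\]

We do not improve the case $d=2$ of Theorem \ref{th:PS}, and we do not claim that our exponents are tight. We also fall short of the following statement, which Theorem \ref{th:Beyond} establishes only for $\beta<3/2$.

\begin{conjecture}
For every $\beta>0$ there is an $\eps>0$ such that $\phi(n,k,\binom k2-\beta k)=\Omega(n^{1+\eps})$ for all sufficiently large $k$.
\end{conjecture}

\parag{The method.}
List the $D$ distances in increasing order. We find $\Omega(n)$ disjoint pairs of points $a,a'$ such that, for many points $b$, the positions of $|ab|$ and $|a'b|$ in this list differ by $O(D/\sqrt n)$. The vectors $(|ab|,|a'b|)$ then take only $O(D^2/\sqrt n)$ values, and each coincidence between two vectors gives two repeated distances.

Several ingredients come from earlier work. The construction of the pairs follows the low-crossing technique of Chazelle and Welzl \cite{CW}, through Haussler's packing lemma \cite{Haussler}. Solymosi and Zahl \cite{SZ} used closeness in the order of a set of reals to improve Elekes--Szab\'o type bounds. The forbidden configuration behind Theorem \ref{th:FiveFourths} is the one from \cite{FPS}. For Theorems \ref{th:Main} and \ref{th:Beyond}(a), we arrange coincidences along the balanced rooted trees of Bukh and Conlon \cite{BC}.

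Sections \ref{sec:Patterns} and \ref{sec:Geom} contain the combinatorial and geometric tools. Theorems \ref{th:Main} and \ref{th:FiveFourths} are proved in Section \ref{sec:Local}, and Theorem \ref{th:Beyond} in Section \ref{sec:Beyond}.

\section{Repetitions and rooted patterns}\label{sec:Patterns}

A \emph{segment} is an unordered pair of distinct points. The number of \emph{repetitions} of a finite set $S\subset\RR^2$ is
\[ \rep(S)=\binom{|S|}2-D(S). \]
Adding a point to $S$ cannot decrease this number. We say that $\pts$ is \emph{$(k,\beta,v)$-sparse} if $k\ge v$ and
\[ \rep(S)\le\beta(k-v)\qquad\text{for every $S\subset\pts$ with $|S|\le k$.} \]
Suppose that $|\pts|\ge k$ and that every $k$ points of $\pts$ determine at least $\binom k2-\beta k+C$ distances, where $\beta>0$ and $C\ge\beta v$. Then $\pts$ is $(k,\beta,v)$-sparse.

\parag{Patterns.}
A \emph{pattern} consists of a finite set $V$ of labels, a subset $R\subset V$ of \emph{roots}, and a list of formal equations $|uw|=|u'w'|$ with $u,w,u',w'\in V$. A \emph{realization} in $\pts$ is a map $f:V\to\pts$ that satisfies the equations and sends all of their sides to pairwise distinct segments. That is, a realization of $e$ equations uses $2e$ different segments. The map $f$ need not be injective.

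A set $U\subset V$ \emph{meets} an equation if it contains one of its labels. The pattern is \emph{$\beta$-balanced} if every $U\subset V\setminus R$ meets at least $\beta|U|$ equations.

\begin{lemma}\label{le:Pattern}
Let $\pts$ be $(k,\beta,v)$-sparse, with $\beta>0$ and $v\ge2$. Consider a $\beta$-balanced pattern with at most $v$ labels. Then every map $R\to\pts$ extends to $O_k(1)$ realizations.
\end{lemma}
\begin{proof}
Suppose that some map has a sufficiently large number of extensions. At most $v^v$ of them have any given image. By the Erd\H os--Rado sunflower lemma \cite{ER}, there are $k(v+1)^v$ extensions with distinct images, every two of which intersect in the same set $Z$.

For each of these extensions, record which labels are mapped into $Z$ and where they are mapped. There are at most $(v+1)^v$ possible records, so some extensions $f_1,\ldots,f_k$ have the same record. Let $U$ be the set of labels that they map outside $Z$. Then $U$ is nonempty and contains no roots. The maps $f_i$ agree on $V\setminus U$, and $f_i(U)\cap f_{i'}(V)=\emptyset$ when $i\ne i'$.

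Set $t=\lfloor(k-v)/|U|\rfloor+1\le k$ and $S=f_1(V)\cup\cdots\cup f_t(V)$. Then $|S|\le v+(t-1)|U|\le k$. For each $i\le t$ and each equation that meets $U$, choose a side of the equation that contains a label of $U$, and mark its image under $f_i$.

A segment marked for $f_i$ is not used by any other equation of $f_i$, by the definition of a realization. It is not used by any other $f_{i'}$, since it has an endpoint in $f_i(U)$. Hence the marked segments are distinct, and each has the same length as an unmarked segment of $S$. It follows that $\rep(S)\ge t\beta|U|>\beta(k-v)$, a contradiction.
\end{proof}

We will also use a standard way of obtaining large minimum degrees.

\begin{lemma}\label{le:Degrees}
A bipartite multigraph with parts $V_1,V_2$ and $e>0$ edges has a subgraph with at least $e/2$ edges in which every remaining vertex of $V_i$ has degree at least $e/(4|V_i|)$.
\end{lemma}
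\begin{proof}
Repeatedly delete a vertex that violates the degree condition. The deletions from each part remove at most $e/4$ edges.
\end{proof}

\section{Geometric preliminaries}\label{sec:Geom}

From now on, $\pts$ is a set of $n$ points in $\RR^2$ and $n$ is sufficiently large. Let $\Delta$ be the set of positive distances of $\pts$, and let $D=|\Delta|$. Fix disjoint subsets $A,B\subset\pts$, each of size $N=\lfloor n/2\rfloor$.

For $s\in\{2,3\}$, a tuple $\ba=(a_1,\ldots,a_s)$ of distinct points of $A$, and a point $b\in B$, we define the \emph{distance vector}
\[ \chi(\ba,b)=(|a_1b|,\ldots,|a_sb|)\in\Delta^s. \]
Two circles with different centers have at most two common points, so $b\mapsto\chi(\ba,b)$ is at most two-to-one. In particular, $N\le2D^2$.

\parag{Cells of nearby points.}
We need the following case of Haussler's packing lemma \cite{Haussler}. For this formulation, see \cite[Lemma 5.14]{Mat}.

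\begin{theorem}\label{th:Packing}
Let $\mathcal F$ be a family of subsets of a finite set $Y$. Assume that $|\{F\cap Y':F\in\mathcal F\}|\le C|Y'|^2$ for every nonempty $Y'\subset Y$. If $0<\eps\le1$ and every two members of a subfamily $\mathcal F'\subset\mathcal F$ have a symmetric difference of size larger than $\eps|Y|$, then $|\mathcal F'|=O_C(\eps^{-2})$.
\end{theorem}

\begin{lemma}\label{le:Cells}
There is an absolute constant $c_0>0$ with the following property. For $s\in\{2,3\}$ and an integer $s\le h\le c_0N$, there exist disjoint $h$-element subsets of $A$, called cells, and a set $X\subset\Delta^s$, such that:\\
(i) The cells cover at least $N/2$ points.\\
(ii) $|X|=O\left(D^s(h/N)^{(s-1)/2}\right)$.\\
(iii) If $\ba$ consists of $s$ points of one cell, then $\chi(\ba,b)\in X$ for at least $N/2$ points $b\in B$.
\end{lemma}
\begin{proof}
For $a\in A$ and $b\in B$, let $\rk(a,b)\in\{1,\ldots,D\}$ be the position of $|ab|$ in the increasing order of $\Delta$. Set $Y=B\times\Delta$ and $F_a=\{(b,\delta)\in Y:|ab|\le\delta\}$. Then
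\begin{equation}\label{eq:Rank}
|F_a\mathbin\triangle F_{a'}|=\sum_{b\in B}|\rk(a,b)-\rk(a',b)|.
\end{equation}
An element $(b,\delta)\in Y$ corresponds to the closed disk with center $b$ and radius $\delta$, and $F_a$ is the set of disks that contain $a$. An arrangement of $z$ circles has $O(z^2)$ vertices, edges, and faces. Thus, Theorem \ref{th:Packing} applies to the sets $F_a$, and gives a bound of $C_0\eps^{-2}$ for an absolute constant $C_0\ge1$.

Set $c_0=1/(2C_0)$ and $\eps=\sqrt{2C_0h/N}\le1$. Take a maximal set $A_0\subset A$ such that \eqref{eq:Rank} is larger than $\eps ND$ for all distinct $a,a'\in A_0$. Then $|A_0|\le N/(2h)$. By maximality and the triangle inequality, we can partition $A$ into $|A_0|$ classes such that \eqref{eq:Rank} is at most $2\eps ND$ within each class. Divide every class into cells of size $h$, discarding fewer than $h$ of its points. This gives (i).

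Let $X$ be the set of vectors in $\Delta^s$ in which the position of every coordinate is within $8\eps D$ of the position of the first coordinate. Then $|X|\le D(16\eps D+1)^{s-1}$. Since $N\le2D^2$, we have $\eps D\ge1$, and (ii) follows.

Finally, if $a_1,\ldots,a_s$ are in the same cell, then
\[ \sum_{b\in B}\sum_{i=2}^s|\rk(a_i,b)-\rk(a_1,b)|\le4\eps ND. \]
The inner sum exceeds $8\eps D$ for at most $N/2$ points $b$, which proves (iii).
\end{proof}

\parag{The graph of distance vectors.}
Given $s$ and $h$, fix cells and a set $X$ as in Lemma \ref{le:Cells}. A \emph{cluster} is an $s$-element subset of a cell, written as a tuple according to a fixed order of $A$. The number of clusters is
\[ M=\Theta(Nh^{s-1}), \]
and each cluster intersects $O(h^{s-1})$ others. When $s=h=2$, the clusters are pairwise disjoint and $N/4\le M\le N/2$.

Let $G$ be the bipartite graph that joins a cluster $\ba$ to a vector $x\in X$ when $x=\chi(\ba,b)$ for some $b\in B$. For every edge we fix one such point, and denote it by $b(\ba,x)$. By Lemma \ref{le:Cells}(iii), the degree of every cluster is between $N/4$ and $N$.

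\begin{lemma}\label{le:Codegree}
Let $\pts$ be $(k,\beta,v)$-sparse, with $0<\beta\le s/2$ and $v\ge2s+2$.\\
(a) If $s=2$, then two distinct clusters have $O_k(1)$ common neighbors in $G$.\\
(b) If $s=3$, then two distinct clusters have $O_k(\sqrt D)$ common neighbors in $G$.
\end{lemma}
\begin{proof}
Consider the pattern with roots $a_1,\ldots,a_s,a'_1,\ldots,a'_s$, two additional labels $b,b'$, and the equations
\[ |a_ib|=|a'_ib'|\qquad(1\le i\le s). \]
It is $\beta$-balanced, since $\beta\le s/2$.

Fix distinct clusters $\ba,\ba'$. For a common neighbor $x$, set $b=b(\ba,x)$ and $b'=b(\ba',x)$. Note that $b$ determines $x$. If $b\ne b'$, then the $2s$ segments above are distinct, so we have a realization. By Lemma \ref{le:Pattern}, this occurs for $O_k(1)$ vectors $x$.

Fix an index $i$ with $a_i\ne a'_i$. If $b=b'$, then $b$ is on the perpendicular bisector of $a_i$ and $a'_i$. It remains to bound the number $L$ of points of $B$ on this line.

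When $s=2$, we have $\beta\le1$. The pattern with roots $a,a'$ and the single equation $|ab|=|a'b|$ is then $\beta$-balanced. Lemma \ref{le:Pattern} gives $L=O_k(1)$.

When $s=3$, suppose that $\binom L2\ge2kD$. Then $2k$ segments on the line have the same length. These segments form a union of paths, so we can choose $t=\lfloor k/2\rfloor$ of them with no common endpoints. Write them as $\{y_r,y_r+w\}$ for $1\le r\le t$, with a common vector $w$. The sets $\{y_1,\ldots,y_t\}$ and $\{y_1+w,\ldots,y_t+w\}$ are disjoint and congruent, so their union has at least $\binom t2$ repetitions. Since $t^2-7t+15>0$, we have
\[ \binom t2>\frac32(2t-5)\ge\frac32(k-6)\ge\beta(k-v). \]
This contradicts sparsity. Hence $L=O_k(\sqrt D)$.
\end{proof}

\section{Improved bounds for local properties}\label{sec:Local}

We start with Theorem \ref{th:FiveFourths}, which requires only a second moment estimate.
\vspace{1mm}

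\noindent{\bf Theorem \ref{th:FiveFourths}.}
\emph{For every $k\ge6$, we have $\phi\left(n,k,\binom k2-k+6\right)=\Omega\left(n^{5/4}\right)$.}
\begin{proof}
A set $\pts$ with this local property is $(k,1,6)$-sparse. Construct $G$ with $s=h=2$. It has at least $MN/4\ge N^2/16$ edges. By Lemma \ref{le:Codegree}(a), the energy of the distance vectors satisfies
\[ \sum_{x\in X}\deg(x)^2\le MN+O(M^2)=O(N^2). \]
By the Cauchy--Schwarz inequality, this energy is at least $(N^2/16)^2/|X|$. Thus $|X|=\Omega(N^2)$. Lemma \ref{le:Cells}(ii) gives $|X|=O(D^2/\sqrt N)$, so $D=\Omega(N^{5/4})$.
\end{proof}

For the other bounds we use larger cells. The following proposition contains both Theorem \ref{th:Main} and Theorem \ref{th:Beyond}(a).

\begin{proposition}\label{pr:Trees}
Let $\rho=q/p$ for positive integers $p,q$. Assume either that $s=2$ and $\rho>2$, or that $s=3$ and $\rho\ge4$. Set
\[ \beta=\frac{s\rho}{2\rho+s},\qquad v=s(q+1)+2q,\qquad \alpha=\frac{s+3}{2s}+\frac1{2s(\rho-1)}. \]
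Then every $(k,\beta,v)$-sparse set of $n$ points determines $\Omega(n^\alpha)$ distances.
\end{proposition}
\begin{proof}
We describe a $\beta$-balanced pattern and then count its realizations in two ways.

\parag{A balanced tree.}
We use a rooted tree $T$ of the type introduced in \cite{BC}. Start with a path $w_1,\ldots,w_p$. Attach $\lfloor\rho i\rfloor-\lfloor\rho(i-1)\rfloor-1$ leaves to each $w_i$, and one extra leaf to $w_1$. The attached leaves are the roots of $T$. This tree has $q$ edges and $q-p+1$ roots.

The number of edges incident to a subpath $w_i,\ldots,w_{i'}$ is $\lfloor\rho i'\rfloor-\lfloor\rho(i-1)\rfloor+1$ when $i'<p$, and is $q-\lfloor\rho(i-1)\rfloor$ when $i'=p$. In both cases it is at least $\rho(i'-i+1)$. By splitting a set into maximal subpaths, we get that
\begin{equation}\label{eq:Tree}
\text{every $W\subset\{w_1,\ldots,w_p\}$ is incident to at least $\rho|W|$ edges of $T$.}
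\end{equation}

\parag{The pattern.}
For every vertex $w$ of $T$, create labels $w^1,\ldots,w^s$. These labels are roots exactly when $w$ is a root. For every edge $ww'$ of $T$, create two non-root labels $b_{ww'},b_{w'w}$ and the equations
\[ |w^i\,b_{ww'}|=|(w')^i\,b_{w'w}|\qquad(1\le i\le s). \]
We call $i$ the index of such an equation. The pattern has $v$ labels.

Let $U$ be a set of non-root labels. Let $W_i$ be the set of vertices $w$ with $w^i\in U$, and let $F$ be the set of edges $ww'$ with $b_{ww'}\in U$ or $b_{w'w}\in U$. Let $e_i$ be the number of equations of index $i$ that meet $U$. Then $e_i\ge|F|$, and \eqref{eq:Tree} gives $e_i\ge\rho|W_i|$. Hence
\[ |U|\le\sum_{i=1}^s|W_i|+2|F|\le\left(\frac1\rho+\frac2s\right)\sum_{i=1}^se_i=\frac1\beta\sum_{i=1}^se_i. \]
That is, the pattern is $\beta$-balanced.

\parag{Pruning.}
We may assume that $D\le N^\alpha$. Construct $G$ with
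\[ h=\left\lceil N^{\frac1{(s-1)(\rho-1)}}\right\rceil. \]
For large $N$ we have $s\le h\le c_0N$, as required. Moreover,
\begin{equation}\label{eq:M}
h^{s-1}=\Theta\left(N^{1/(\rho-1)}\right)\qquad\text{and}\qquad M=\Theta\left(N^{q/(q-p)}\right).
\end{equation}

Delete every edge $(\ba,x)$ for which $x$ is also adjacent in $G$ to another cluster that intersects $\ba$. Lemma \ref{le:Codegree} bounds the number of edges that a cluster loses. For $s=2$, this number is $O(h)=o(N)$. For $s=3$ we have $\alpha\le19/18$, so this number is
\[ O(h^2\sqrt D)=O\left(N^{1/3+19/36}\right)=o(N). \]
Thus, at least $MN/8$ edges remain, and the remaining neighbors of any $x\in X$ are pairwise disjoint clusters.

Set $K=MN/(32|X|)$. Lemma \ref{le:Degrees} gives a subgraph $G'$ of the remaining graph with at least $MN/16$ edges, in which clusters have degree at least $N/32$ and vectors have degree at least $K$. In particular, $G'$ contains at least $M/16$ clusters.

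\parag{Counting realizations.}
We claim that $K=O(1)$. In proving this, we may assume that $K\ge2sq$.

Assign a cluster $\ba_{w_1}$ of $G'$ to $w_1$, and then process the edges of $T$ outward from $w_1$. Consider an edge $ww'$ such that $\ba_w$ has already been chosen. First choose a neighbor $x$ of $\ba_w$ in $G'$ that has not been used before. There are at least $N/32-q\ge N/64$ options. Then choose a neighbor $\ba_{w'}$ of $x$ that is disjoint from all previously chosen clusters. Those clusters contain at most $sq$ points, and the neighbors of $x$ are pairwise disjoint. There are thus at least $K-sq\ge K/2$ options.

Map the labels $w^1,\ldots,w^s$ to the points of $\ba_w$, in order. If $x$ is the vector chosen for $ww'$, map $b_{ww'}$ to $b(\ba_w,x)$ and $b_{w'w}$ to $b(\ba_{w'},x)$. All of the equations are then satisfied.

To see that the segments are distinct, note that each joins a point of $A$ to a point $b\in B$. The endpoint in $A$ determines the vertex $w$ and the index $i$, because the chosen clusters are disjoint. The vector $\chi(\ba_w,b)$ then determines the edge of $T$, because the chosen vectors are distinct. We thus have a realization, and different choices lead to different realizations.

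In these realizations, the roots are mapped in at most $M^{q-p+1}$ ways. By Lemma \ref{le:Pattern},
\[ \frac M{16}\left(\frac{NK}{128}\right)^q=O\left(M^{q-p+1}\right). \]
By \eqref{eq:M} we have $M^{q-p}=\Theta(N^q)$, so $K=O(1)$, as claimed.

It follows that $|X|=\Omega(MN)=\Omega(N^2h^{s-1})$. Comparing this with Lemma \ref{le:Cells}(ii) and using \eqref{eq:M}, we obtain
\[ D^s=\Omega\left(N^{(s+3)/2}h^{(s-1)/2}\right)=\Omega\left(N^{s\alpha}\right).\qedhere \]
\end{proof}

The main theorem is the case of clusters with two points.
\vspace{1mm}

\noindent{\bf Theorem \ref{th:Main}.}
\emph{Let $p,q$ be positive integers such that $d=q/p>2$. Then}
\[ \phi\left(n,k,\binom k2-\frac{d}{d+1}\,k+4q\right)=\Omega\left(n^{\frac54+\frac1{4d-4}}\right). \]
\begin{proof}
Take $s=2$ and $\rho=d$ in Proposition \ref{pr:Trees}. Then $\beta=\frac d{d+1}$, $v=4q+2$, and $\alpha=\frac54+\frac1{4d-4}$. Since $\beta v=\frac{q(4q+2)}{q+p}<4q$, the local property implies that the set is $(k,\beta,v)$-sparse.
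\end{proof}

\section{More repetitions than points}\label{sec:Beyond}

We now turn to $\beta>1$, and restate the remaining theorem.
\vspace{1mm}

\noindent{\bf Theorem \ref{th:Beyond}.}
\emph{(a) For every rational $\beta\in[\frac98,\frac32)$ there is a constant $C_\beta$ such that}
\[ \phi\left(n,k,\binom k2-\beta k+C_\beta\right)=\Omega\left(n^{1+\frac{3-2\beta}{30\beta-18}}\right). \]
\emph{(b) For every integer $j\ge1$ there is a constant $C_j$ such that}
\[ \phi\left(n,k,\binom k2-\frac{5j+4}{5j+3}\,k+C_j\right)=\Omega\left(n^{\frac{6j+4}{5j+4}}\right). \]
\begin{proof}
For part (a), apply Proposition \ref{pr:Trees} with $s=3$ and $\rho=\frac{3\beta}{3-2\beta}\ge\frac92$, and set $C_\beta=\beta v$. The resulting exponent is $1+\frac1{6(\rho-1)}=1+\frac{3-2\beta}{30\beta-18}$.

For part (b), set $\beta=\frac{5j+4}{5j+3}$, $v=13j+11$, and $C_j=\beta v$. Let $\pts$ be $(k,\beta,v)$-sparse. We may assume that $D\le N^{6/5}$.

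\parag{A chain of equal distances.}
Start with non-root labels $u_1,\ldots,u_{j+1},y_1,\ldots,y_j,z_1,\ldots,z_j$ and the \emph{chain equations}
\[ |u_iy_i|=|u_{i+1}z_i|\qquad(1\le i\le j). \]
We call $u_2,\ldots,u_j$ \emph{links}, and call the other $2j+2$ labels \emph{outer}. For each outer label $b$, add a non-root label $b'$, four new roots $a_1,a_2,a'_1,a'_2$, and the equations
\[ |a_1b|=|a'_1b'|,\qquad |a_2b|=|a'_2b'|. \]
This pattern has $v$ labels, of which $5j+3$ are not roots.

Consider a nonempty set $U$ of non-root labels that contains $\lambda$ links and intersects $\mu$ of the pairs $\{b,b'\}$. Then $|U|\le\lambda+2\mu$. If $U$ meets a chain equation, then it meets at least $\lambda+1$ of them, since the links join the chain equations in a path. It also meets $2\mu$ other equations. If $U$ meets no chain equation, then $|U|=\mu$ and $U$ meets $2\mu$ equations. In both cases, $U$ meets at least $|U|+1\ge\beta|U|$ equations. The pattern is therefore $\beta$-balanced.

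\parag{Rich vectors.}
Construct $G$ with $s=h=2$, and set
\[ K=\frac{N^2}{32|X|}=\Omega\left(\frac{N^{5/2}}{D^2}\right). \]
Our assumption on $D$ gives $K=\Omega(N^{1/10})$. A vector of $X$ is \emph{rich} if its degree in $G$ is at least $K$.

At least $MN/2\ge N^2/8$ pairs $(\ba,b)$ of a cluster and a point of $B$ satisfy $\chi(\ba,b)\in X$. Every edge of $G$ comes from at most two such pairs, so at most $2K|X|=N^2/16$ of them have a vector that is not rich. Let $B'$ be the set of points $b\in B$ for which $\chi(\ba,b)$ is rich for at least $N/32$ clusters $\ba$. Then $|B'|M+N^2/32\ge N^2/16$, so $|B'|\ge N/16$.

\parag{Counting realizations.}
Form a bipartite multigraph on $B'$ and $\Delta$, in which every ordered pair $(u,y)$ of distinct points of $B'$ is an edge between $u$ and $|uy|$. By Lemma \ref{le:Degrees}, it has a subgraph with $\Omega(N^2)$ edges in which points have degree $\Omega(N)$ and distances have degree $\Omega(N^2/D)$. This subgraph contains $\Omega(N)$ points.

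Consider the walks of length $2j$ in the subgraph that start at a point, and denote their edges by
\[ (u_1,y_1),(u_2,z_1),(u_2,y_2),\ldots,(u_j,y_j),(u_{j+1},z_j). \]
Every such walk satisfies the chain equations. Requiring its $2j$ segments to be distinct excludes at most $4j$ edges at each step. Since $N^2/D\ge N^{4/5}$, there are $\Omega(N^{3j+1}/D^j)$ walks that meet this requirement.

Fix one of these walks, and go over the outer labels. If the current label is mapped to $b\in B'$, choose an unused cluster $\ba$ such that $x=\chi(\ba,b)$ is rich. Then choose another unused cluster $\ba'$ adjacent to $x$. There are $\Omega(NK)$ ways to make these two choices. Map the four corresponding roots to the points of $\ba$ and $\ba'$, and map $b'$ to $b(\ba',x)$.

The new segments have distinct endpoints in $A$, while the segments of the chain have both endpoints in $B$. We thus obtain a realization, and different choices give different realizations. The roots are mapped in at most $M^{4j+4}\le N^{4j+4}$ ways, so Lemma \ref{le:Pattern} implies
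\[ \frac{N^{3j+1}}{D^j}\,(NK)^{2j+2}=O\left(N^{4j+4}\right). \]
Substituting $K=\Omega(N^{5/2}/D^2)$ gives $D^{5j+4}=\Omega(N^{6j+4})$.
\end{proof}

The natural way to pass $\beta=3/2$ would be to use clusters of four points. However, for cells of bounded size and $D\approx N$, the argument of Lemma \ref{le:Cells} then gives only $|X|=O(N^{5/2})$. This is larger than the number of pairs $(\ba,b)$, so no coincidences between distance vectors are forced.

\end{document}
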